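# ε-Quantizations from Quantiles and Linear Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose each of $n$ points is known only through a probability distribution. A statistic of the points, such as the side lengths of their bounding box, is then a random vector. An $\varepsilon$-quantization is a small point set whose distribution function is within $\varepsilon$ of the true one. Löffler and Phillips showed how to construct $\varepsilon$-quantizations of size nearly linear in $1/\varepsilon$.

We give a short, self-contained proof of their theorem. One rounding loop replaces the low-discrepancy colorings, repeated halving and merge-and-reduce schedule behind the known proof. It also saves a logarithmic factor in the size.

We then simplify their deterministic construction. Products of quantiles replace the lattices and wedges, and no general position argument is needed.

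## 1 Introduction

Most geometric algorithms expect to be told exactly where their input points are. Measured data rarely provides this. Guibas, Salesin and Stolfi [GSS89] modeled the error by allowing each point to lie anywhere in a small disk. Löffler and van Kreveld [LvK10] studied the extreme values that an extent measure can take when each point has its own region.

Löffler and Phillips [LP08] gave each point a probability distribution instead, and asked for the whole distribution of the answer. Their algorithm evaluates the statistic on many random instances and then compresses the list of values. Jørgensen, Löffler and Phillips [JLP12] later sharpened the number of instances, keeping the same compression step.

For a vector-valued statistic, the difficulty lies in that step. After applying the Vapnik–Chervonenkis theorem [VC71], both papers invoke a result of Phillips [Phi08], whose proof has four parts:

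1. Query ranges are cut into dyadic boxes, following Beck [Bec81].
2. The Beck–Fiala theorem [BF81] gives a coloring that is balanced on these boxes.
3. One color class is discarded repeatedly, and the errors are summed.
4. A merge-and-reduce schedule adapted from Chazelle and Matoušek [CM96] makes the time linear in the input size.

This is the simplest earlier route we know to both the size and the time bound. Aistleitner, Bilyk and Nikolov [ABN18] and Smirnov and Vershynin [SV26] obtain smaller powers of the logarithm for related problems, again by coloring and halving.

This paper keeps the first part and replaces the other three by a single loop. The loop follows the bin-packing scheme of Karmarkar and Karp [KK82]: group, pass to a sparse solution, keep the integer parts, and repeat. Error bounds of the form it gives are due to Bohus [Boh90] for colorings of permutations, and to Eisenbrand, Pálvölgyi and Rothvoß [EPR10] for fractional vectors. What we add is the observation that this loop performs the entire compression. When groups are formed by weight, every linear system has size bounded by the *output* size, so the time is linear in the input without any scheduling.

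### 1.1 Problem Statement

Let $\mu_P$ be the distribution of a set $Q$ of $n$ points in $\mathbb R^d$, and let $f:\mathbb R^{dn}\to\mathbb R^k$ be measurable. Let $T_f(n)$ be the time to draw $Q$ and evaluate $f(Q)$. We assume $0<\varepsilon,\delta\le 1/2$. As in [Phi08], $k$ and $d$ are constants and real arithmetic has unit cost. We write $\log$ for $\log_2$.

**ε-Quantizations.** For $v\in\mathbb R^k$, let $O_v=\{x: x_i\le v_i \text{ for all } i\}$. We identify a finite multiset $R$ with the uniform distribution on it. It is an *$\varepsilon$-quantization* of a distribution $\rho$ on $\mathbb R^k$ if

$$|R(O_v)-\rho(O_v)|\le\varepsilon\qquad\text{for all } v.$$

An $\varepsilon$-quantization of $f$ is one of the distribution of $f(Q)$. We do not assume that this distribution has a density.

### 1.2 Our Results

The main result of [LP08], stated in its Section 3, is that an $\varepsilon$-quantization of $f$ can be constructed with probability $1-\delta$ within these bounds:

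| | size | time |
|---|---|---|
| $k=1$ | $O(\frac1\varepsilon)$ | $O(T_f(n)\frac1{\varepsilon^2}\log\frac1{\varepsilon\delta})$ |
| $k\ge2$ | $O(\frac1\varepsilon\log^{2k}\frac1\varepsilon)$ | $O\big((T_f(n)\frac1{\varepsilon^2}+\frac1{\varepsilon^5}\log^{6k}\frac1\varepsilon)\log\frac1{\varepsilon\delta}\big)$ |

Sections 2 and 3 prove this in full, with exponents $2k-1$ and $6k-3$ in place of $2k$ and $6k$. Apart from routine sorting and selection, the only outside result used is Hoeffding's inequality. For $k=1$ the proof is the textbook Glivenko–Cantelli argument, and we claim nothing new. The simplification is in the general case.

Section 4 treats the deterministic construction of [LP08]. There the running time we prove differs in two respects from the one they state, as explained after Theorem 3. We do not discuss their kernels or shape inclusion probabilities.

## 2 Preliminaries: Quantiles and Grid Orthants

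**Quantiles.** Let $\rho$ be a distribution on $\mathbb R$ with distribution function $F$, and let $g\ge2$ be an integer. Its *$g$-quantiles* are $u_j=\min\{v:F(v)\ge j/g\}$ for $1\le j<g$. Put $u_0=-\infty$ and $u_g=\infty$, and call the open intervals $(u_j,u_{j+1})$ *gaps*.

**Lemma 1.** *Every gap has mass at most $1/g$, and $\{u_1,\dots,u_{g-1}\}$ is a $(1/g)$-quantization of $\rho$.*

*Proof.* If $u_j\le v<u_{j+1}$, then $F(v)\in[j/g,(j+1)/g]$. This bounds the mass of the gap. The fraction of quantiles that are at most $v$ is $j/(g-1)$, which lies in the same interval. ∎

**Grid orthants.** Now let $\rho$ be a distribution on $\mathbb R^k$, and take the $g$-quantiles of each marginal. On each axis, the quantiles and the gaps form at most $2g-1$ *cells*, which we number $0,1,\dots$ from left to right. Let $a_i(x)$ be the number of the cell containing $x_i$. The *grid orthants* are the at most $(2g)^k$ sets

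$$G_b=\{x: a_i(x)<b_i\text{ for all } i\},\qquad b\in\{0,\dots,2g-1\}^k.$$

**Lemma 2.** *If a distribution $\rho'$ agrees with $\rho$ to within $\eta$ on every grid orthant, then it agrees with $\rho$ to within $\eta+k/g$ on every $O_v$.*

*Proof.* Each ray $(-\infty,v_i]$ lies between two initial unions of cells that differ by at most one gap. Hence $G_b\subseteq O_v\subseteq G_{b'}$ for some $b,b'$ with $\rho(G_{b'}\setminus G_b)\le k/g$. Then

$$\rho'(O_v)\le\rho'(G_{b'})\le\rho(G_{b'})+\eta\le\rho(O_v)+k/g+\eta.$$

The lower bound follows in the same way from $G_b$. ∎

**Hoeffding's inequality** [Hoe63]. If $V$ consists of $m$ independent draws from $\rho$ and $G$ is a fixed Borel set, then $\Pr[\,|V(G)-\rho(G)|>\eta\,]\le2e^{-2m\eta^2}$.

## 3 Randomized Algorithm for ε-Quantizations

The outline is that of [LP08].

> **Algorithm 1: Sample and compress.**
> 1. Let $g=\lceil4k/\varepsilon\rceil$ and $m=\lceil 8\varepsilon^{-2}\ln(2(2g)^k/\delta)\rceil=O(\frac1{\varepsilon^2}\log\frac1{\varepsilon\delta})$.
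> 2. Draw $m$ independent point sets from $\mu_P$, and let $V$ be the multiset of their values under $f$.
> 3. Return a small $(\varepsilon/2)$-quantization of $V$.

**Lemma 3.** *With probability at least $1-\delta$, the multiset $V$ is an $(\varepsilon/2)$-quantization of $f$.*

*Proof.* Consider the grid orthants of the distribution of $f(Q)$. The probability that $V$ errs by more than $\varepsilon/4$ on any of them is at most $(2g)^k\cdot2e^{-m\varepsilon^2/8}\le\delta$. Otherwise Lemma 2 bounds the error by $\varepsilon/4+k/g\le\varepsilon/2$. ∎

**Theorem 1.** *For $k=1$, with probability at least $1-\delta$, we can construct an $\varepsilon$-quantization of $f$ of size $O(1/\varepsilon)$. The time is $O(T_f(n)\frac1{\varepsilon^2}\log\frac1{\varepsilon\delta})$, plus one sort of the sampled values.*

*Proof.* In step 3, return the $\lceil2/\varepsilon\rceil$-quantiles of $V$, and apply Lemmas 1 and 3. ∎

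The same sort is performed in [LP08], where it is not counted.

**Rounding along several orders.** Quantiles compress a distribution along one linear order. For $k\ge2$ we need to do this along several orders at once. For a weight vector $x$ and a set $J$, let $x(J)$ be the total weight of $J$.

**Lemma 4.** *Let $X$ be a set of $M$ elements with $t$ linear orders. Let $x\ge0$ be a weight vector on $X$ whose total is an integer $s\ge t$. In $O(Ms^3)$ time we can find an integer vector $y\ge0$ of total $s$ such that, for every prefix $J$ of every order,*

$$|y(J)-x(J)|\le(2t+1)(1+\log s).$$

> **Algorithm 2: Round $x$.** Start with $y=0$ and $z=x$, and repeat:
> 1. Move the integer part of each entry of $z$ to $y$. Let $w=z(X)$. If $w=0$, return $y$.
> 2. Mark the set $X$. In each order, for $j=1,\dots,\lfloor w/(2t)\rfloor$, mark the shortest prefix of $z$-weight at least $2tj$. (Earlier marks are discarded.)
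> 3. While $z$ has more positive entries than there are marked sets, make one of these entries zero, keeping $z\ge0$ and preserving the $z$-weight of every marked set.

*Proof.* Step 3 is the usual proof of Carathéodory's theorem. Suppose there are $r$ marked sets, and choose $r+1$ positive entries. By linear dependence, some vector $h\ne0$ supported on these entries has $h(J)=0$ for every marked $J$. Since $h(X)=0$, it has a negative entry. Add to $z$ the largest multiple of $h$ that keeps $z\ge0$. The total of $y+z$ stays equal to $s$, so $w$ is always an integer.

*Number of rounds.* There are at most $1+\lfloor w/2\rfloor$ marked sets, so at most that many positive entries survive step 3. The next step 1 makes each of them smaller than $1$. The new $w$ is an integer below $1+\lfloor w/2\rfloor$, so it is at most $w/2$. Thus step 3 runs at most $1+\log s$ times.

*Error.* Fix an order. In step 2 all entries of $z$ are below $1$, so the $j$th marked prefix has weight in $[2tj,2tj+1)$. Hence every prefix $J$ lies between two sets $J'\subseteq J\subseteq J''$, each marked or empty, with $z(J'')-z(J')\le2t+1$. Step 3 preserves $z(J')$ and $z(J'')$, and nonnegativity keeps $z(J)$ between them. So each round changes $(y+z)(J)$ by at most $2t+1$.

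*Time.* An entry of $z$ that becomes zero stays zero, so at most $M$ vectors $h$ are computed in all. Each takes $O(s^3)$ time by Gaussian elimination, because $r\le1+s/2$. The other steps take $O(tM)$ time per round. ∎

**Compressing $k$-variate distributions.** A few orders suffice to describe all grid orthants.

**Lemma 5.** *A distribution $\rho$ on $M$ points of $\mathbb R^k$ has an $\varepsilon$-quantization of size $s=O(\frac1\varepsilon\log^{2k-1}\frac1\varepsilon)$, which can be found deterministically in $O(Ms^3)$ time.*

*Proof.* Let $g$ be the least power of two with $g\ge2k/\varepsilon$, and form the grid of $\rho$. Put $L=\log(2g)$ and $t=L^{k-1}$. For each $\ell\in\{0,\dots,L-1\}^{k-1}$, order the points lexicographically by the key

$$\big(\lfloor a_1/2^{\ell_1}\rfloor,\ \dots,\ \lfloor a_{k-1}/2^{\ell_{k-1}}\rfloor,\ a_k\big),$$

breaking ties arbitrarily. This gives $t$ orders.

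Consider a grid orthant $G_b$. The binary expansion of $b_i<2^L$ splits $\{0,\dots,b_i-1\}$ into blocks of the form $\{a:\lfloor a/2^{j}\rfloor=c\}$, at most one for each $j\in\{0,\dots,L-1\}$. Doing this for every $i<k$ splits $G_b$ into disjoint pieces, at most one for each $\ell$. The piece for $\ell$ fixes the first $k-1$ entries of the corresponding key and requires $a_k<b_k$. Its points are therefore consecutive in that order, so they form a difference of two prefixes.

Let $s$ be the least power of two with $s\ge12t^2(1+\log s)/\varepsilon$. Then $s=O(\frac1\varepsilon\log^{2k-1}\frac1\varepsilon)$. Apply Lemma 4 to $x=s\rho$, and let $R$ contain each point with the multiplicity given by $y$. For every $b$,

$$|R(G_b)-\rho(G_b)|\le\frac{2t(2t+1)(1+\log s)}{s}\le\frac\varepsilon2 .$$

By Lemma 2, $R$ is an $\varepsilon$-quantization. Finding the quantiles by linear-time weighted selection takes $O(gM)$ time, and building the orders by radix sort takes $O(t(M+g))$. Both are within $O(Ms^3)$. ∎

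**Theorem 2.** *With probability at least $1-\delta$, we can construct a $k$-variate $\varepsilon$-quantization of $f$ of size $O(\frac1\varepsilon\log^{2k-1}\frac1\varepsilon)$ in time*

$$O\Big(\Big(T_f(n)\frac1{\varepsilon^2}+\frac1{\varepsilon^5}\log^{6k-3}\frac1\varepsilon\Big)\log\frac1{\varepsilon\delta}\Big).$$

*Proof.* In step 3 of Algorithm 1, apply Lemma 5 to $V$ with error $\varepsilon/2$. Correctness follows from Lemma 3, and the time is $O(mT_f(n)+ms^3)$. ∎

This completes the proof of the main theorem. If $k$ is kept explicit, then $m=O(\frac k{\varepsilon^2}\log\frac k{\varepsilon\delta})$ and $s=O(\frac k\varepsilon L^{2k-1})$ with absolute constants, where $L=\log\frac k\varepsilon+O(1)$.

## 4 Deterministic Constructions of ε-Quantizations

Now assume that the $n\ge2$ points are independent, with distributions $\mu_1,\dots,\mu_n$. Assume also that $f(T)$ depends only on a closed summarizing shape $S(T)\supseteq T$, and that for some constant $\sigma$:

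- **(S1)** If $B\subseteq T\subseteq S(B)$, then $S(T)=S(B)$.
- **(S2)** Every $T$ has a subset $B$ of at most $\sigma$ points, all on $\partial S(T)$, with $S(B)=S(T)$.

These spell out the properties of bases used in [LP08]. They hold for smallest enclosing balls with $\sigma=d+1$, and for axis-aligned bounding boxes with $\sigma=2d$. Operations on at most $\sigma$ points and their shape are assumed to take constant time.

As in [LP08], we discretize each $\mu_i$ and then enumerate the possible sets $B$.

### 4.1 Approximating Each Point

A multiset is an *$\eta$-sample* of $\mu$ for a family of sets if it agrees with $\mu$ to within $\eta$ on every member. A *section* of a subset of a product space is obtained by fixing all coordinates but one. Let $\mathcal A_{f,n}$ be the family of sections of the sets $\{Q:f(Q)\in O_v\}$, where each point counts as one coordinate. The next lemma is the replacement argument of [LP08].

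**Lemma 6.** *Let $\xi$ and $\xi'$ each have $n$ independent coordinates, and let $E$ be a Borel set. Suppose that, for every $i$, the laws of $\xi_i$ and $\xi_i'$ agree to within $\eta$ on all sections of $E$ in coordinate $i$. Then $|\Pr[\xi\in E]-\Pr[\xi'\in E]|\le n\eta$.*

*Proof.* Replace the coordinates one at a time. Conditioned on the other coordinates, each replacement changes the probability by at most $\eta$. ∎

In [LP08], samples for $\mathcal A_{f,n}$ are built from lattices, and ranges of large VC-dimension are cut into wedges. We instead apply Lemma 6 a second time, within a single point.

**Lemma 7.** *Let $\mu$ be the law of $\Phi(\tau_1,\dots,\tau_D)$, where the $\tau_j$ are independent real variables. Suppose $\Phi$ is piecewise affine in each variable separately, with at most $\beta$ pieces. Apply $\Phi$ to the product of the sets of $g$-quantiles of the $\tau_j$. The resulting $(g-1)^D$ points are a $(2\beta cD/g)$-sample of $\mu$ for all Borel sets that meet every line in at most $c$ intervals.*

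*Proof.* By Lemma 1, the quantiles err by at most $1/g$ on closed rays $(-\infty,v]$, and by taking limits also on open ones. So they err by at most $2/g$ on intervals. If $C$ is one of the given sets, every section of $\Phi^{-1}(C)$ consists of at most $\beta c$ intervals. Apply Lemma 6. ∎

**Distributions.** We assume the one-dimensional quantiles are available. For a Gaussian, $\Phi$ is affine and $D=d$. For the uniform distribution on a simplex with vertices $w_1,\dots,w_{D+1}$, take

$$\Phi=\tau_1w_1+(1-\tau_1)\big(\tau_2w_2+(1-\tau_2)(\cdots)\big),\qquad \tau_j\sim\mathrm{Beta}(1,D+1-j).$$

For a polyhedral density, triangulate the region under its graph into $\beta$ simplices. Add to $\tau_1$ an independent integer that selects a simplex with probability proportional to its volume, and project to $\mathbb R^d$. Here $D=d+1$.

**Statistics.** The radius of the smallest enclosing ball and the side lengths of the bounding box are convex functions of each point, so $c=1$. Along any line, the volume of the bounding box is piecewise polynomial, with at most $2d+1$ pieces of degree at most $d$. So $c=O(d^2)$ in that case.

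A convex shape and its interior both have $c=1$. If $\mu$ has a density, they have equal mass, so the sample puts mass at most $4\beta D/g$ on the boundary.

### 4.2 Evaluating the Discrete Distribution

Let $Y_1,\dots,Y_n$ be independent and uniform on samples $Q_1,\dots,Q_n$, treating repeated points as distinct. To avoid counting an outcome twice, [LP08] shifts the lattices by specially chosen irrational amounts. We simply omit the degenerate outcomes.

A *candidate* $B$ consists of points $q_i\in Q_i$ for $i$ in an index set $I$ with $1\le|I|\le\sigma$, all lying on $\partial S(B)$. Let $E_B$ be the event that $Y_i=q_i$ for $i\in I$, and that every other $Y_j$ lies in the interior of $S(B)$. Then

$$\Pr[E_B]=\prod_{i\in I}\frac1{|Q_i|}\ \prod_{j\notin I}Q_j(\operatorname{int}S(B)).\tag{1}$$

**Lemma 8.** *The events $E_B$ are disjoint, and $f(Y)=f(B)$ on $E_B$. If every $Q_j$ puts mass at most $\eta$ on the boundary of every shape, then their union has probability at least $1-n\eta$.*

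*Proof.* On $E_B$, property (S1) gives $S(Y)=S(B)$. The set $B$ then consists of exactly the points of $Y$ on $\partial S(Y)$, so $Y$ determines $B$. This proves the first claim.

Let $Y^{-j}$ be $Y$ without its $j$th point. By independence and the union bound, with probability at least $1-n\eta$ no $Y_j$ lies on $\partial S(Y^{-j})$. In that case choose $B\subseteq Y$ by (S2), with index set $I$. For $j\notin I$ we have $B\subseteq Y^{-j}\subseteq S(B)$, so $S(Y^{-j})=S(B)$. Thus $Y_j$ lies in $S(B)$ but not on its boundary, and $E_B$ occurs. ∎

Let $\mathsf{RS}(\alpha)\ge\log\alpha$ be the time to count how many of $\alpha$ preprocessed points lie in the interior of a shape. We take $\mathsf{RS}$ to be nondecreasing.

**Theorem 3.** *Assume (S1) and (S2), and let $\eta=\varepsilon/(4n)$. Suppose that each $\mu_i$ has a given, preprocessed $\eta$-sample for $\mathcal A_{f,n}$, with at most $\alpha$ points and mass at most $\eta$ on the boundary of any shape. Put $N=n\alpha$. Then an $\varepsilon$-quantization of $f$, of the size in Theorem 1 or 2, can be constructed deterministically in time $O(N^\sigma\, n\,\mathsf{RS}(\alpha))$. For $k>1$ there is an additional term $O(\varepsilon^{-k-3}\log^{6k-3}\frac1\varepsilon)$.*

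*Proof.* For each of the $O(N^\sigma)$ candidates, compute (1) and place that mass at $f(B)$. Place the remaining mass at any one point. By Lemmas 6 and 8, the result is within $2n\eta=\varepsilon/2$ of the distribution of $f(Q)$ on every $O_v$.

Sort these atoms along each axis to find their quantiles. For $k=1$, finish with Lemma 1. For $k>1$, form the grid of Lemma 5 and merge atoms with the same labels $a_1,\dots,a_k$, which changes the mass of no grid orthant. Then round the remaining $O(\varepsilon^{-k})$ atoms as in that lemma. In both cases use error $\varepsilon/2$. ∎

Lemma 7 supplies the required samples for the examples above. If instead every outcome has a unique minimal $B$, as [LP08] assumes, the boundary condition can be dropped. One uses minimal sets as candidates and closed shapes in (1), and by (S1) the events partition the outcomes. This is their counting argument.

**Running times.** The time stated in [LP08] is $O(N^\nu\,\mathsf{RS}(N^\nu))$, where $\nu$ is a VC-dimension. Their proof takes $\sigma<\nu$, and then our main term meets this bound even with naive counting, since $N^{\sigma+1}\le N^\nu$. Two differences remain.

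- When $\sigma=\nu$, as in their tables, we pay for $n$ range queries per candidate, as their algorithm also does. Appendix A replaces this factor $n$ by a polylogarithmic one, but does not remove it.
- Their bound has no term for the final compression when $k>1$.

As an example, consider the radius of the smallest enclosing disk of Gaussian points in the plane. Lemma 7 gives $g=O(n/\varepsilon)$ and $\alpha\le g^2$. Each sample lies on fewer than $g$ lines, so binary search on each line gives $\mathsf{RS}(\alpha)=O(g\log g)$. The total time is $O(n^{11}\varepsilon^{-7}\log\frac n\varepsilon)$, compared with $\tilde O(n^{16.5}\varepsilon^{-7})$ in [LP08].

## References

- [ABN18] C. Aistleitner, D. Bilyk, A. Nikolov. Tusnády's problem, the transference principle, and non-uniform QMC sampling. *MCQMC 2016*, Springer, 2018. arXiv:1703.06127.
- [Bec81] J. Beck. Balanced two-colorings of finite sets in the square I. *Combinatorica* 1, 1981.
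- [BF81] J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
- [Boh90] G. Bohus. On the discrepancy of 3 permutations. *Random Structures & Algorithms* 1, 1990.
- [CM96] B. Chazelle, J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms* 21, 1996.
- [CS89] K. Clarkson, P. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
- [EPR10] F. Eisenbrand, D. Pálvölgyi, T. Rothvoß. Bin packing via discrepancy of permutations. arXiv:1007.2170.
- [GSS89] L. Guibas, D. Salesin, J. Stolfi. Epsilon geometry: building robust algorithms from imprecise computations. *SoCG*, 1989.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
- [JLP12] A. Jørgensen, M. Löffler, J. M. Phillips. Geometric computations on indecisive and uncertain points. arXiv:1205.0273.
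- [KK82] N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982.
- [LP08] M. Löffler, J. M. Phillips. Shape fitting on point sets with probability distributions. arXiv:0812.2967.
- [LvK10] M. Löffler, M. van Kreveld. Largest bounding box, smallest diameter, and related problems on imprecise points. *Comput. Geom.* 43, 2010.
- [Phi08] J. M. Phillips. Algorithms for ε-approximations of terrains. *ICALP*, 2008. arXiv:0801.2793.
- [SV26] G. Smirnov, R. Vershynin. Random sets are close to low-discrepancy sets. arXiv:2607.12263.
- [VC71] V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16, 1971.

## A Discarding Unlikely Candidates

Suppose every sample in Theorem 3 has exactly $\alpha$ points. We show that the main term of the running time can be replaced by $O(N^\sigma\,\mathsf{RS}(N)\log^\sigma\frac n\varepsilon)$.

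For a candidate $B$, let $o(B)$ be the number of the $N$ sample points not in the interior of $S(B)$. One range query finds it. Discard $B$ if $o(B)$ exceeds

$$K=\lceil\alpha(\sigma+\ln(4n^\sigma/\varepsilon))\rceil .$$

By (1) and $1-x\le e^{-x}$, we have $\Pr[E_B]\le\alpha^{-|I|}e^{\sigma-o(B)/\alpha}$. There are at most $n^\sigma$ index sets $I$, each with at most $\alpha^{|I|}$ candidates. So the discarded mass is at most $\varepsilon/4$, which we absorb by compressing with error $\varepsilon/4$.

We count the surviving candidates by the method of Clarkson and Shor [CS89]. Choose each of the $N$ points independently with probability $1/K$. For a survivor $B$, consider the event that the chosen points outside the interior of $S(B)$ are exactly those of $B$. These events are disjoint, as in Lemma 8. Each has probability at least $K^{-\sigma}(1-1/K)^K\ge K^{-\sigma}/4$.

Hence at most $4K^\sigma$ candidates survive. Evaluating (1) for them takes $O(K^\sigma n\,\mathsf{RS}(\alpha))$ time, which is within the claimed bound. ∎
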